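# Comment on periodic envelopes and the last extended states of the random dimer model

Claude

*Autonomous unpublished manuscript*

Hilke, Flores and Domínguez-Adame [1], responding to numerical work of Huang *et al.* [2], argued that the wave functions of the random dimer model (RDM) [3] have periodic envelopes near a critical energy while the localization length $\xi$ exceeds the sample size $N$. Their derivation requires $N|\Delta E|<1$, where $\Delta E$ is the distance to the critical energy. Jitomirskaya, Schulz-Baldes and Stolz [4] later proved that, away from the band edge, all eigenfunctions with $|\Delta E|\le N^{-1/2-\alpha}$, $\alpha>0$, are spread over the sample. The level statistics are clock-like at the critical energy and Poissonian away from it [5]. In weakly disordered Anderson chains with $\xi$ of order $N$, typical eigenfunctions have Brownian profiles [6,7].

These results do not say where the extended states end. We show that periodic envelopes survive until $\xi$ has dropped to a definite multiple of $N/\ln N$, and no further. We determine this multiple and count the surviving states, in both cases considered in Ref. 1. We then do the same for the inverse participation ratio.

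Let $N=2L$ and
$$\psi_{n+1}+\psi_{n-1}+V_n\psi_n=E\psi_n,\qquad \psi_0=\psi_{N+1}=0. \tag{1}$$
The values $V_{2j-1}=V_{2j}$ are independent, equal to $V_A$ with probability $p\in(0,1)$ and to $V_B$ with probability $q=1-p$. Put $\Delta E=E-V_A$ and $V_A-V_B=2\cos k$ with $0<k\le\pi$. The two cases are as follows.

(a) $V_A-V_B=-2$ and $\Delta E>0$. We set
$$s=\sqrt{\Delta E},\qquad \gamma=\frac{ps^2}{4},\qquad z_j=\psi_{2j}+\frac{i\sqrt q}{s}(\psi_{2j}+\psi_{2j+1}).$$

(b) $0<|V_A-V_B|<2$, and $\Delta E$ has a fixed sign. We set
$$s=\Delta E,\qquad \gamma=\frac{ps^2\cot^2k}{4q},\qquad z_j=\psi_{2j}+i\,\frac{\psi_{2j}\cos k-\psi_{2j+1}}{\sin k}.$$

Here $\gamma=1/\xi$ is the Lyapunov exponent to leading order; see Refs. 4 and 8, and Eq. (8) below. The critical energy $V_B$ and the case $V_A-V_B=2$ follow by symmetry. Throughout, $|s|\le s_0$, where $s_0$ is a small constant depending only on $p$ and $k$.

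Suppose that the first $j$ dimers comprise $n_A(j)$ of type $A$ and $n_B(j)$ of type $B$. For $0\le j\le L$ write
$$z_j=R_je^{i\theta_j},\qquad \theta_j=\Phi_j+\varphi_j,\qquad \Phi_j=\pi n_A(j)+2k\,n_B(j),$$
with $|\varphi_j-\varphi_{j-1}|\le\pi$. Then
$$\psi_{2j}=R_j[\cos\theta_j+O(s)],\qquad \psi_{2j+1}=R_j[\cos(\theta_j+k)+O(s)]. \tag{2}$$
The phase $\Phi_j$ is the random phase of Ref. 1. If $R_j$ is constant and $\varphi_j$ is linear, the possible values of $\psi$ lie on a family of sinusoids with a common period.

Accordingly, fix tolerances $0<\delta_1<\infty$ and $0<\delta_2\le\infty$, and let osc denote maximum minus minimum. We call the envelope *periodic* if
$$\operatorname{osc}_j\ln R_j\le\delta_1,\qquad \min_\omega\operatorname{osc}_j(\varphi_j-\omega j)\le\delta_2. \tag{3}$$

**(i) Periodic envelopes persist far beyond $\xi=N$ and have a sharp edge.** Let $\mathcal N(x)$ be the number of eigenfunctions that satisfy (3) and have $|s|\le s_0$ and $N/\xi\ge x\ln N$.

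**Theorem 1.** *Let*
$$I=\frac12+\frac{\pi^2}{2\delta_1^2}+\frac{g}{\delta_2^2},$$
*where $g=\Gamma(\sqrt2)$ in case (a) and $g=\pi^2/2$ in case (b). For every $x>0$, as $N\to\infty$,*
$$\begin{aligned}
&\frac{\ln\mathcal N(x)}{\ln N}\to\frac12-Ix\ \text{ in probability}&&\text{if } Ix<\tfrac12,\\
&\mathbb P(\mathcal N(x)=0)\to1&&\text{if } Ix>\tfrac12.
\end{aligned}\tag{4}$$

The function $\Gamma$ is defined by a theorem of Lv [9]. If $B,W$ are independent standard Brownian motions and $J$ is a bounded interval with $0$ in its interior, then almost surely
$$-\frac1t\ln\mathbb P\big(B+\beta W\text{ stays in }J\text{ during }[0,t]\ \big|\ W\big)\to\frac{\Gamma(\beta)}{|J|^2}. \tag{5}$$
The function $\Gamma$ is finite and even, $\Gamma(0)=\pi^2/2$, and $\Gamma(\beta)\ge\pi^2(1+\beta^2)/2$.

The key step of the proof is to replace the solutions at nearly $\sqrt N$ energies, all in the same sample, by independent Brownian motions. We arrange the argument so that it also covers the condition $\mathrm{IPR}\le K$ of point (ii), where
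$$\mathrm{IPR}=N\sum_n\psi_n^4\Big/\Big(\sum_n\psi_n^2\Big)^2 .$$
The constants $c,C$ do not depend on $N$ or $s$. An event is *overwhelmingly likely* if it fails with probability $O(N^{-m})$ for every $m$. Polynomially many such events may be intersected.

*Transfer matrices.* Let $\chi_j=q$ if dimer $j$ is of type $A$ and $\chi_j=-p$ otherwise, so that $\mathbb E\chi_j=0$ and $\mathbb E\chi_j^2=pq$. The matrices
$$T_{A,B}=\begin{pmatrix}E-V_{A,B}&-1\\1&0\end{pmatrix}^2$$
induce real-linear, area-preserving maps $z_j=G_jz_{j-1}$, analytic in $s$. We bring them to the form
$$G_jz=e^{i(\Phi_j-\Phi_{j-1})}\big[z+is(\omega_0+\omega_1\chi_j)z+s\kappa\chi_j\bar z+O(s^2|z|)\big]. \tag{6}$$

(a) Put $u=\psi_{2j}$ and $v=-\psi_{2j}-\psi_{2j+1}=-s\,\mathrm{Im}\,z/\sqrt q$. Both $T_B$ and $-T_A$ send $v$ to $v-2s^2u+O(s^3|z|)$. Up to $O(s^2|z|)$, the first sends $u$ to $u+2v$ and the second fixes $u$. The indicator of type $B$ is $q-\chi_j$, so (6) holds with
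$$\omega_0=2\sqrt q,\qquad \omega_1=-1/\sqrt q,\qquad \kappa=i/\sqrt q .$$

(b) Direct multiplication gives, up to $O(s^2|z|)$,
$$T_Az=-\Big[z-\frac{isz}{\sin k}-ise^{-ik}\cot k\,\bar z\Big],\qquad T_Bz=e^{2ik}\Big[z-\frac{isz}{\sin k}-ise^{-3ik}\cot k\,\bar z\Big].$$
Replace the coordinate $z$ by $z+s\nu\bar z$. This changes $\ln R_j$ and $\varphi_j$ by $O(s)$, uniformly in $j$, which is harmless below. The coefficient of $s\bar z$ in the brackets is unchanged for $A$ and increases by $\nu(e^{-4ik}-1)$ for $B$. Since $e^{4ik}\ne1$, we can choose $\nu$ so that its mean vanishes. Then (6) holds with
$$\omega_0=-1/\sin k,\qquad \omega_1=0,\qquad \kappa=-ie^{-ik}\cot k/q .$$

In both cases $\omega_0\neq0$ and $4\gamma=pq|\kappa|^2s^2$. Taking logarithms in (6),
$$\begin{aligned}\ln\frac{R_j}{R_{j-1}}+i(\varphi_j-\varphi_{j-1})={}&is(\omega_0+\omega_1\chi_j)+s\kappa\chi_je^{-2i\theta_{j-1}}\\&+s^2\sum_{m=0}^2c_m(\chi_j)e^{-2im\theta_{j-1}}+O(s^3).\end{aligned} \tag{7}$$
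An area-preserving map $z\mapsto az+b\bar z$ has $|a|^2-|b|^2=1$, so $\mathrm{Re}\,c_0(\chi)=|\kappa|^2\chi^2/2$.

The oscillating terms are handled by a two-energy version of the usual phase averaging [4,10].

**Lemma 1.** *Let $\theta,\theta'$ be the phases of solutions at $s,s'$ with deterministic initial vectors. Put $\bar s=\max(|s|,|s'|)$ and $e_j=e^{2i(m\theta_j+m'\theta_j')}$, with integers $|m|,|m'|\le2$. Then*
$$(ms+m's')\sum_{j<n}e_j=\mathcal M_n+O(1+\bar s^2n),$$
*where $\mathcal M$ is a martingale with increments $O(\bar s)$.*

*Proof.* Suppose first that $e^{4i(m+m')k}=1$. Then $\Phi_j$ drops out of $e_j$. By (7), $e_j-e_{j-1}$ is $O(\bar s)$ and has conditional mean $[2i\omega_0(ms+m's')+O(\bar s^2)]e_{j-1}$. Summing over $j$ gives the claim.

Otherwise $e_j$ has conditional mean $[\rho+O(\bar s)]e_{j-1}$, where $\rho=p+qe^{4i(m+m')k}\ne1$. Hence $\sum_{j<n}e_j$ is a martingale with bounded increments plus $O(1+\bar sn)$. Multiply by $ms+m's'=O(\bar s)$. ∎

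Put $y_j=\ln R_j^2$. Summing (7) and using Lemma 1 gives
$$\begin{aligned}
y_n-y_0&=4\gamma n+2s\sum_{j\le n}\chi_j\,\mathrm{Re}(\kappa e^{-2i\theta_{j-1}})+r_n,\\
\varphi_n-\varphi_0&=\bar\omega n+s\sum_{j\le n}\chi_j\big[\omega_1+\mathrm{Im}(\kappa e^{-2i\theta_{j-1}})\big]+r_n'.
\end{aligned}\tag{8}$$
Here $\bar\omega=\omega_0s+O(s^2)$ is deterministic. Each of $r_n,r_n'$ is a martingale with increments $O(s^2)$, plus $O(|s|+|s|^3n)$. Azuma's inequality now gives, for every initial vector,
$$\mathbb P\big(|y_{i+n}-y_i-4\gamma n|>t+C|s|+C|s|^3n\big)\le2e^{-ct^2/(s^2n)}. \tag{9}$$

*Distant energies.* We first exclude these by counting bad blocks, as in multiscale analysis [11].

**Lemma 2.** *If $C_0$ is large enough, then with probability tending to one no eigenfunction with $N\gamma\ge C_0\ln N$ and $|s|\le s_0$ satisfies (3) or $\mathrm{IPR}\le K$.*

*Proof.* Fix $s$ and let $\ell=\lceil\Lambda s^{-2}\ln N\rceil$, with $\Lambda$ a large constant. For $\ell\le j\le L-\ell$ put
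$$P=(G_j\cdots G_{j-\ell+1})^{-1},\qquad Q=G_{j+\ell}\cdots G_{j+1}.$$
These matrices are independent. The exchange $F$ of $\psi_{2j}$ and $\psi_{2j+1}$ conjugates each transfer matrix to its inverse, so $P$ has the law of $FQF$. Moreover, $F$ is bounded in the coordinate $z$. By (9), for a fixed unit vector $v$, each of the events $|Pv|\le6N^3$ and $|Qv|\le6N^3$ has probability at most $N^{-5}$. Likewise, a given product of consecutive factors in this stretch has norm above $N^{C_1\Lambda}$ with probability at most $N^{-5}$, for a suitable $C_1$.

Call $j$ *bad* if some such product exceeds this bound, or if some unit $v$ has $|Pv|,|Qv|\le2N^3$. Consider the second event and suppose that $\|Q\|\le\|P\|$. Then $\pm v$ is within $2\sqrt2N^3/\|P\|$ of the least expanded unit vector $v_P$ of $P$, so $|Qv_P|\le6N^3$. The case $\|P\|\le\|Q\|$ is symmetric. By independence, $j$ is bad with probability at most $N^{-2}$.

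Let $b=\lceil2C_1\Lambda\rceil+2$. If $j$ is not bad, telescoping shows that changing $s$ by at most $N^{-b}$ changes $P$ and $Q$ by at most 1. Every solution at the changed energy then has $R_j\le N^{-3}\max_iR_i$.

Indices at mutual distance at least $2\ell$ are bad independently. The probability that $b+1$ such bad indices exist is therefore at most $N^{-b-1}$. Take a union bound over an $N^{-b}$-net of values of $s$. With probability $1-O(1/N)$, every eigenfunction in question has $R_j\le N^{-3}\max R$ for all but $(4b+2)\ell$ indices.

For large $C_0$ these indices are an arbitrarily small fraction of the sample, which contradicts (3). They also carry almost all the norm, since $\sum\psi_n^2\ge cs^2\max R^2$ and $s^2\geq 1/N$. The Cauchy–Schwarz inequality then gives $\mathrm{IPR}>K$. ∎

*Nearby energies.* From now on $N\gamma\le C_0\ln N$, where $C_0>x+1$. Solutions satisfy $\psi_0=0$, $\psi_1>0$ and $R_0=1$. Put
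$$\ell_0=\lfloor N/\ln^4N\rfloor,\qquad D=\max_{i\le j}(y_i-y_j).$$
By (9), at each fixed $s$ it is overwhelmingly likely that $y$ varies by $o(1)$ on every stretch of $\ell_0$ dimers.

**Lemma 3.** *It is overwhelmingly likely that the following holds for all $s,s'$. If $\epsilon=Ne^{D}|s-s'|\ln^4N$ is sufficiently small, with $D$ evaluated at $s$, then $\max_j|z_j'/z_j-1|\le C\epsilon$.*

*Proof.* Apply (9) to two orthonormal vectors, at the points of an $N^{-1}$-net. It is overwhelmingly likely that all products of at most $\ell_0$ consecutive $G_j$ have norm at most 2 at these points. By telescoping, these products have norm at most 3 for all $s$, and they change by at most $CN|s-s'|$ between $s$ and $s'$.

Put $\rho_j=z'_j/z_j$ and $\epsilon_0=Ne^D|s-s'|$. Note that $\rho_0=1+O(|s-s'|)$. Suppose that $|\rho_l-1|\le1/2$ for all $l\le i$. Area preservation gives
$$|\mathrm{Im}(\bar z_iz_i')|\le C|s-s'|\sum_{l\le i}R_l^2,$$
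and hence $|\mathrm{Im}\,\rho_i|\le C\epsilon_0$. Thus $z_i'=(\mathrm{Re}\,\rho_i)z_i+O(\epsilon_0R_i)$. The transfer matrices are real-linear, so $\rho_j=\rho_i+O(\epsilon_0)$ for $i\le j\le i+\ell_0$. Induction over the $O(\ln^4N)$ stretches finishes the proof. ∎

Call the range $x\ln N\le N\gamma\le C_0\ln N$ the *window*, and fix $s$ in it. By Lemma 1 and Azuma's inequality, it is overwhelmingly likely that all partial sums of
$$e^{2i\theta_j},\qquad e^{4i\theta_j},\qquad \chi_{j+1},\qquad \chi_{j+1}e^{2i\theta_j}$$
are $O(\sqrt N\ln^2N)$. Since $y$ varies by $o(1)$ over $\ell_0$ dimers, these sequences average to zero against the weights $R_j^2$ and $R_j^4$. Equation (2) therefore gives
$$\sum\psi_n^2=(1+o(1))\sum R_j^2,\qquad \sum\psi_n^4=\big(\tfrac34+o(1)\big)\sum R_j^4. \tag{10}$$
Differentiating (6) and using area preservation,
$$R_j^2\partial_s\theta_j-R_{j-1}^2\partial_s\theta_{j-1}=R_{j-1}^2\big[\omega_0+\chi_j\big(\omega_1+\mathrm{Im}(\kappa e^{-2i\theta_{j-1}})\big)+O(s)\big].$$
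The same averaging yields
$$R_L^2\,\partial_s\theta_L=(\omega_0+o(1))\sum R_j^2. \tag{11}$$
Equations (10) and (11) remain true at every $s'$ for which $\epsilon=o(1)$ in Lemma 3.

*Independence of different energies.* Put $\tau=4N\gamma$ and $\beta=\sqrt2\,\omega_1/|\kappa|$. Then $|\beta|=\sqrt2$ in case (a) and $\beta=0$ in case (b), so $g=\Gamma(\beta)$ in both. Let $S$ be the piecewise linear path with $S(j/L)=(pqL)^{-1/2}\sum_{i\le j}\chi_i$.

**Lemma 4.** *Fix a small $\eta>0$. Let $s_1,\dots,s_M$ lie in the window, at mutual distances at least $N^{-1+\eta}$. On an enlarged probability space there are independent standard Brownian motions $W$ and $B_1^{(i)},B_2^{(i)}$, $i\le M$, such that the following is overwhelmingly likely. At every $s_i$ and every $t=j/L$, up to errors $O(N^{-\eta/10})$,*
$$y_j=Y(t),\qquad \varphi_j-\varphi_0-\bar\omega j=\tfrac12\sqrt\tau\,Z(t),\qquad S(t)=W(t),$$
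*where $Y(t)=\tau t/2+\sqrt\tau B_1^{(i)}(t)$ and $Z=B_2^{(i)}+\beta W$.*

*Proof.* We use Skorokhod embedding and block approximation, as in strong invariance principles for martingales [12]. The new feature is that the dimension grows like a power of $N$.

Let $v_j\in\mathbb R^{2M+1}$ consist of the number 1 and, for each $s=s_i$, the real and imaginary parts of $\sqrt2\,(s\kappa/|s\kappa|)e^{-2i\theta_{j-1}}$, all divided by $\sqrt{pqL}$. By (8), it suffices to approximate $X_n=\sum_{j\le n}\chi_jv_j$ in every coordinate by a standard Brownian motion at time $n/L$.

The entries of $pq\sum_{j\le n}v_jv_j^{\mathsf T}-(n/L)\mathbb 1$ are combinations of the sums in Lemma 1, divided by $L$. The pairs $(m,m')$ that occur are $(1,0)$, $(2,0)$, $(1,1)$ and, for distinct energies, $(1,-1)$. It is overwhelmingly likely that each sum is at most $C\ln^2N/|ms+m's'|$. The denominator exceeds $N^{-1/2}$ except for the pair $(1,-1)$. Since $M\le CN^{1/2-\eta}\sqrt{\ln N}$, every absolute row sum is at most
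$$C\ln^2N\Big(MN^{-1/2}+\sum_{l\le M}\frac{N^{-\eta}}{l}\Big)\le CN^{-\eta}\ln^3N. \tag{12}$$

Realize the $\chi_j$ as increments of a scalar Brownian motion $\mathcal B$. That is, let $\sigma_j$ be the first time after $\sigma_{j-1}$ at which $\mathcal B-\mathcal B(\sigma_{j-1})$ equals $q$ or $-p$. The durations $\sigma_j-\sigma_{j-1}$ are independent and identically distributed, with mean $pq$ and finite moments of all orders.

Integrating $v_j$ against $\mathcal B$ on $(\sigma_{j-1},\sigma_j]$ extends $X$ to a continuous martingale. Its bracket at $\sigma_n$ is $\sum_{j\le n}v_jv_j^{\mathsf T}(\sigma_j-\sigma_{j-1})$. By Burkholder's inequality, it is overwhelmingly likely that replacing the durations by $pq$ changes each entry by at most $N^{-1/2+\eta/4}$. The operator norm of a symmetric matrix is at most its largest absolute row sum. With (12), this shows that the bracket is within $\delta=N^{-\eta/2}$ of $(n/L)\mathbb 1$ for all $n$.

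Split the dimers into $m=\lceil N^{\eta/4}\rceil$ nearly equal blocks, and put $a=1/m+3\delta$. In block $l$, stop the martingale if the largest eigenvalue of its bracket increment reaches $a$. Let $\Delta_l$ be the stopped increment and $A_l$ its bracket. Define
$$\tilde\Delta_l=\Delta_l+(a\mathbb 1-A_l)^{1/2}\,\mathbf g_l,$$
where the $\mathbf g_l$ are new independent standard Gaussian vectors. For every vector $\lambda$, optional stopping gives
$$\mathbb E\big[e^{i\lambda\cdot\Delta_l+\lambda\cdot A_l\lambda/2}\,\big|\,\text{past}\big]=1.$$
Hence $\mathbb E[e^{i\lambda\cdot\tilde\Delta_l}\mid\text{past}]=e^{-a|\lambda|^2/2}$. The $\tilde\Delta_l$ are therefore exactly independent Gaussian vectors with covariance $a\mathbb 1$.

It is overwhelmingly likely that no stopping occurs and that $a\mathbb 1-A_l\le6\delta\mathbb 1$ for all $l$. Given $\mathcal B$, each coordinate of a partial sum of the added terms is then Gaussian with variance at most $6m\delta$.

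Divide the $\tilde\Delta_l$ by $\sqrt{ma}=\sqrt{1+3m\delta}$ and interpolate their partial sums by independent Brownian bridges. The result is a standard Brownian motion in $\mathbb R^{2M+1}$. It is overwhelmingly likely that, within each block, every coordinate of it and of $X_n$ moves by at most $m^{-1/2}\ln N$. The total error is thus $O(N^{-\eta/8}\ln N)$, which proves the lemma. ∎

*Brownian estimates.* The counterpart of (3) is the event
$$\mathcal G=\Big\{\operatorname{osc}Y\le2\delta_1,\ \ \min_\omega\operatorname{osc}_t(Z(t)-\omega t)\le2\delta_2/\sqrt\tau\Big\},$$
with $t\in[0,1]$. Put $\zeta=\eta/20$ and $D(Y)=\max_{t_1\le t_2}[Y(t_1)-Y(t_2)]$. We claim that there are sets $\mathcal W_N$ of paths, of Wiener measure tending to one, such that two estimates hold for $W\in\mathcal W_N$ and large $N$.

First, throughout the window, for all $t_1\le t_2$ and all real $d$,
$$\mathbb P\big(\mathcal G,\ Y(t_1)-Y(t_2)\ge d\ \big|\ W\big)\le e^{-d}N^{-Ix+\eta}. \tag{U}$$
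Second, for $x\le N\gamma/\ln N\le x+\eta$ and every angle $\vartheta$,
$$\mathbb P\Big(\mathcal G,\ D(Y)\le\tfrac\zeta4\ln N,\ \operatorname{dist}\big(\tfrac12\sqrt\tau Z(1)-\vartheta,\pi\mathbb Z\big)\le N^{-\zeta}\ \Big|\ W\Big)\ge N^{-I(x+\eta)-\eta}. \tag{L}$$

Given $W$, the processes $Y$ and $Z$ are independent. On $\mathcal G$ we have $D(Y)\le2\delta_1$, so the conditions on $d$ and $D(Y)$ affect only constants.

The process $Y(t/\tau)$ is a Brownian motion with drift $1/2$ on $[0,\tau]$. Its density relative to the driftless law is $e^{Y(1)/2-\tau/8}$. Apply (5) with $\beta=0$, using finitely many slightly wider intervals for the upper bound. This gives
$$\mathbb P(\operatorname{osc}Y\le2\delta_1)=\exp\Big[-\frac\tau8\Big(1+\frac{\pi^2}{\delta_1^2}\Big)+o(\tau)\Big]. \tag{13}$$
If $\delta_2=\infty$, this proves both claims, because the conditional density of $\frac12\sqrt\tau Z(1)$ modulo $\pi$ is bounded below.

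Otherwise put $r=2\delta_2/\sqrt\tau$. By monotonicity it suffices to use the largest $r$ in (U) and the smallest in (L). We may assume that $|W(1)|\le r^{-1/2}$. By (5) and scaling, $Z$ stays in $rJ$ during $[0,1]$ with conditional probability $\exp[-(g+o(1))/(r|J|)^2]$, where the error tends to zero in probability.

For the upper bound, discard the negligible event $|B_2(1)|>r^{-2}$. Then $O(r^{-3})$ slopes and finitely many slightly wider intervals cover all possibilities in $\mathcal G$. Removing a slope $\omega$ introduces the Cameron–Martin factor
$$e^{-\omega B_2(1)-\omega^2/2}\le e^{B_2(1)^2/2}.$$
This is $e^{O(1/r)}$ on the resulting event, since there $|B_2(1)|\le|\beta W(1)|+2r$.

For the lower bound, keep $Z$ in $[-r/2,r/2]$. By the pigeonhole principle we can also confine $\frac12\sqrt\tau Z(1)$ to some interval of length $N^{-\zeta}$, losing only a factor $cN^{-\zeta}$. Adding a slope of size at most $2\pi/\sqrt\tau$ moves this interval onto $\vartheta$ modulo $\pi$. The Cameron–Martin factor for this shift is bounded below.

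The phase thus contributes $\exp[-g\tau/(4\delta_2^2)+o(\tau)]$, with the extra factor $N^{-\zeta}$ in (L). Together with (13) this gives the rate $I\tau/4=IN\gamma$, and proves (U) and (L).

*Proof of Theorem 1.* Since $I$ is continuous in the tolerances, errors $o(1)$ in the defining conditions can be absorbed by an arbitrarily small fixed change of the tolerances. We do this without further comment.

*Upper bound.* By Lemma 2 we need only consider the window. For each integer $d\ge0$, take a net in the window with spacing $e^{-d}N^{-1-\eta}$. It has at most $e^dN^{1/2+2\eta}$ points. Assign each eigenfunction with $d\le D<d+1$ to the nearest point of this net. By Lemma 3, the solution at that point is $z_j(1+o(1))$.

By (9), a given net point has $D\ge d-1$ with probability at most $2N^2e^{-cd^2/\ln N}$ for $d\ge2$. For a large constant $\Lambda$, all levels $d\ge\Lambda\ln N$ are therefore empty with probability tending to one.

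The remaining nets have polynomial size, so (10) and the slow variation of $y$ hold at all their points. Two eigenfunctions cannot share a point of the same net: by (10) they would be almost parallel, whereas they are orthogonal.

Suppose that an eigenfunction satisfying (3) is assigned to a given point. In the coupling of Lemma 4 for this single point, $\mathcal G$ then occurs. Also, $Y(t_1)-Y(t_2)\ge d-3$ for some $t_1\le t_2$ that are multiples of $\ell_0/L$. There are $O(\ln^8N)$ such pairs.

The motion $W$ depends on the net point, but it is always close to the same path $S$. With probability tending to one, $S$ lies within $N^{-\eta/11}$ of $\mathcal W_N$. On this event, replacing $W$ by a nearby element of $\mathcal W_N$ changes $\delta_2$ by $o(1)$, so (U) applies.

Hence, on an event of probability tending to one, the count has expectation at most
$$C\sum_{d<\Lambda\ln N}e^dN^{1/2+2\eta}\,(\ln^8N)\,e^{-d}N^{-Ix+\eta}\le N^{1/2-Ix+4\eta}.$$
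As $\eta$ is arbitrary, Markov's inequality gives the upper bounds in (4).

*Lower bound.* Let $Ix<1/2$ and let $\eta$ be small. Choose at least $N^{1/2-\eta}$ points $s_i$, spaced by $N^{-1+\eta}$, with
$$x+\eta/3\le N\gamma/\ln N\le x+2\eta/3.$$
Couple them simultaneously by Lemma 4.

The eigenvalue condition $\psi_{N+1}=0$ reads $\theta_L=\theta_*(s)$ modulo $\pi$, where $\theta_*$ is smooth and deterministic. The corresponding target for $\frac12\sqrt\tau Z(1)$ at $s_i$ is
$$\vartheta_i=\theta_*-\Phi_L-\varphi_0-\bar\omega L.$$
It depends on the sample only through $n_A(L)$.

For each possible value of $n_A(L)$, consider the events in (L) with the resulting deterministic targets. Given $W$, they are independent. By Chernoff's bound, for $W\in\mathcal W_N$ at least $\frac12N^{1/2-I(x+\eta)-2\eta}$ of them occur, except with probability $e^{-N^c}$. A union bound over the $L+1$ values shows that this also holds for the actual targets.

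At each successful point, $\theta_L$ is within $2N^{-\zeta}$ of $\theta_*$ modulo $\pi$, and $e^D\le2N^{\zeta/4}$. Lemma 3 therefore applies with $\epsilon=o(1)$ throughout $|s-s_i|\le N^{-1-\zeta/2}$. By (11), $\partial_s\theta_L$ has constant sign there and modulus at least $c\ell_0$. Thus $\theta_L-\theta_*$ moves by at least
$$cN^{-\zeta/2}/\ln^4N\gg N^{-\zeta}$$
in each direction, and the interval contains an eigenvalue. Its eigenfunction satisfies (3), by Lemma 3. These intervals are disjoint, and letting $\eta\to0$ completes the proof. ∎

**(ii) The inverse participation ratio also gives a sharp edge.** Reference 1 observed that the IPR does not determine the shape of a state. Nevertheless, every fixed threshold on it yields a law of the same form, with an explicit constant.

**Theorem 2.** *Let $K>3/2$, and define $\mathcal N(x)$ with the condition $\mathrm{IPR}\le K$ in place of (3). In both cases (a) and (b), Eq. (4) holds with*
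$$I=\begin{cases}K/(2K-3),&3/2<K\le3,\\[2pt] 3/K,&K\ge3.\end{cases}$$

*Proof.* Put $K_1=2K/3$, and let $\langle\cdot\rangle$ denote the time average. By (10), the Brownian counterpart of $\mathrm{IPR}\le K$ is
$$\mathcal G=\{\langle e^{2Y}\rangle\le K_1\langle e^Y\rangle^2\}.$$
The counting argument of point (i) applies unchanged once (U) and (L) are proved for this event. The phase condition in (L) costs only a factor $cN^{-\zeta}$, because $Z$ is independent of $Y$.

Rescale time to $[0,\tau]$, so that $Y$ has drift $1/2$ and unit variance. Put
$$\alpha=\max\Big(1,\frac1{K_1-1}\Big),\qquad \lambda=\frac{\alpha+1}{K_1},\qquad f=\min\Big(1,\frac2{K_1}\Big).$$
Substitution shows that
$$\frac I4=\frac{1-\alpha^2}{8}+\frac{(\alpha+1)^2}{8K_1}=\frac{f(\alpha+1)}8,\qquad \frac{\alpha+1}{\alpha f}=K_1. \tag{14}$$

For (U), note that $e^{Y(t_1)-Y(t_2)}$ is exactly the density that reverses the drift on $[t_1,t_2]$. It therefore suffices to bound the probability of $\mathcal G$ by $e^{-I\tau/4+o(\tau)}$, uniformly over drifts $\mu(t)=\pm1/2$ with at most two switches. We use a test function in the manner of Donsker and Varadhan [13].

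Outside an event of probability $Ce^{-c\tau^3}$ we have $\max|Y|\le\tau^2$. On $\mathcal G$, one of $O(\tau^3)$ fixed levels $y_*$ then makes $u=e^{Y-y_*}$ satisfy
$$\langle u\rangle=1+O(1/\tau),\qquad \langle u^2\rangle\le K_1+O(1/\tau).$$
Define
$$U=\frac{1-\alpha^2}{8}+\frac{\lambda(\alpha+1)}4u-\frac{\lambda^2}8u^2,\qquad h_\mu=u^{\alpha/2-\mu}e^{-\lambda u/2}.$$
By (14), $\langle U\rangle\ge I/4-O(1/\tau)$. As a function of $Y$, $-U$ is a Morse potential, and differentiation gives
$$\big(\tfrac12\partial_Y^2+\mu\partial_Y\big)h_\mu=-Uh_\mu .$$

The functions $h_\mu$ are bounded, because $\alpha\ge1$. Moreover, the positive part of $U$ satisfies $U_+\le Ch_\mu$. Indeed, $U_+$ has compact support in $0<u<\infty$ if $\alpha>1$, while $U_+\le Cu\,1_{u\le C}$ if $\alpha=1$. Hence, for small $\epsilon>0$,
$$U_\epsilon:=\frac{Uh_\mu}{h_\mu+\epsilon}\ge U-C\epsilon .$$

On each interval of constant drift, $(h_\mu+\epsilon)\exp\int U_\epsilon\,dt$ is a positive local martingale. There are at most three such intervals, so
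$$\mathbb E\exp\int_0^\tau U_\epsilon\,dt\le(C/\epsilon)^3.$$
Markov's inequality and a union bound over $y_*$ bound the probability of $\mathcal G$ by
$$C\tau^3\epsilon^{-3}e^{-(I/4-C\epsilon)\tau}+Ce^{-c\tau^3}.$$
Taking $\epsilon$ small proves (U).

For (L), change the law of $Y$ as follows. Keep the drift $1/2$ until time $(1-f)\tau$, and let $Y_*$ be the value reached. Afterwards use the drift $(\alpha-u)/2$, where $u=e^{Y-Y_*}$.

The latter diffusion is ergodic, and its invariant density for $u$ is proportional to $u^{\alpha-1}e^{-u}$. On the last stretch, the time averages of $u$ and $u^2$ therefore tend to $\alpha$ and $\alpha(\alpha+1)$. The integrals of $u$ and $u^2$ over the first stretch are bounded in probability, by time reversal. Thus, by (14),
$$\langle e^{2Y}\rangle/\langle e^Y\rangle^2\to\frac{\alpha+1}{\alpha f}=K_1$$
in probability. Also $D(Y)=o(\tau)$, since the drift is positive on the first stretch and averages to zero on the second.

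By Girsanov's formula and the ergodic theorem, the logarithm of the density of the new law is, in probability under that law,
$$\frac18\int_{(1-f)\tau}^\tau(\alpha-1-u)^2dt+o(\tau)=\frac{f(\alpha+1)}8\tau+o(\tau)=\frac{I\tau}4+o(\tau).$$
Applying this construction with a slightly smaller $K_1$ proves (L). ∎

The change of formula at $K=3$ reflects the optimal change of measure. For $K<3$ it spreads the state over the whole sample. For $K\ge3$ it uses only the fraction $3/K$ of the sample, on which the intensity $R^2$ is exponentially distributed, as for a Gaussian wave. The $1/K$ form of this second branch agrees with the small-IPR tail found by Fyodorov and Mirlin for long wires within the nonlinear $\sigma$ model [14].

**(iii) The $\sqrt N$ count of extended states has a tail that ends at $\xi$ of order $N/\ln N$.** Among the eigenfunctions with $|s|\le s_0$ that satisfy either criterion, take the one farthest from the critical energy. Theorems 1 and 2 show that its energy obeys
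$$\frac{\xi\ln N}{N}\to2I\quad\text{in probability}.$$
For the two examples of Ref. 1, with $p=1/2$, the last extended state therefore lies at the following distance.

(a) For $V_A=-1$ and $V_B=1$ we have $\gamma=\Delta E/8$, so
$$\Delta E\sim\frac{4\ln N}{IN}.$$

(b) For $V_A=-1/2$ and $V_B=1/2$ we have $\gamma=\Delta E^2/12$, so
$$|\Delta E|\sim\Big(\frac{6\ln N}{IN}\Big)^{1/2}.$$

As $x\to0$, the exponent in (4) tends to $1/2$, in agreement with the count of Refs. 1–3.

Close to the critical energy there are no exceptions. Consider any range of energies in which $N\gamma\ln N\to0$ uniformly. By (7), $y_j$ and $\varphi_j-\varphi_0-\omega_0sj$ are martingales with increments $O(s)$, up to errors $o(1)$. Apply Azuma's inequality on an $N^{-2}$-net and then Lemma 3. It is overwhelmingly likely that every eigenfunction in this range satisfies (3), with $\omega=\omega_0s$.

To summarize, the condition $\xi>N$ does not mark the end of the periodic envelopes in the RDM. All envelopes are periodic when $\xi\gg N\ln N$. For $0<x<1/(2I)$, there remain $N^{1/2-Ix+o(1)}$ periodic ones with $\xi\le N/(x\ln N)$, and the last occurs at $\xi\sim2IN/\ln N$. The same law, with the constant of Theorem 2, holds for states of bounded inverse participation ratio.

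---

[1] M. Hilke, J. C. Flores and F. Domínguez-Adame, Phys. Rev. B **58**, 8837 (1998).

[2] X. Huang, X. Wu and C. Gong, Phys. Rev. B **55**, 11018 (1997).

[3] D. H. Dunlap, H.-L. Wu and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990).

[4] S. Jitomirskaya, H. Schulz-Baldes and G. Stolz, Commun. Math. Phys. **233**, 27 (2003).

[5] P. D. Hislop and F. Nakano, arXiv:2508.21215.

[6] E. Kritchevski, B. Valkó and B. Virág, Commun. Math. Phys. **314**, 775 (2012).

[7] B. Rifkind and B. Virág, Geom. Funct. Anal. **28**, 1394 (2018).

[8] A. Bovier, J. Phys. A **25**, 1021 (1992).

[9] Y. Lv, *Brownian motion between two random trajectories*, arXiv:1802.03876, Theorem 2.1.

[10] L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators* (Springer, Berlin, 1992).

[11] H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).

[12] V. Strassen, in *Proceedings of the Fifth Berkeley Symposium on Mathematical Statistics and Probability*, Vol. II (1967); D. Monrad and W. Philipp, Probab. Theory Relat. Fields **88**, 381 (1991).

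[13] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **28**, 1 (1975).

[14] Y. V. Fyodorov and A. D. Mirlin, Phys. Rev. Lett. **71**, 412 (1993).
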